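# A short proof that the favorite points of a symmetric Lévy process escape from the origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xiao and Yang proved a lower bound, at small and at large times, for the distance from the origin to the most visited sites of a symmetric Lévy process. We give a short proof that uses no isomorphism theorem and no Gaussian process. It rests on a re-rooting identity and the strong Markov property. It also halves the threshold for the logarithmic exponent and needs weaker hypotheses.

## 1. Introduction

Let $X$ be a symmetric Lévy process on $\mathbb R$ with $\mathbb E e^{i\lambda X_t}=e^{-t\psi(\lambda)}$, where
$$
\psi(\lambda)=\int_0^\infty(1-\cos\lambda x)\,\nu(dx),\qquad \int_1^\infty\frac{d\lambda}{\psi(\lambda)}<\infty .
$$
We write $\mathbb P^x$ for the law of $X$ started at $x$, and $\mathbb P=\mathbb P^0$. The process has local times $L^x_t$, which we take to be jointly continuous. This convention is implicit in [11]. It loses nothing, since otherwise the local times are unbounded in $x$ and there are no favorite points [1]. Put
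$$
L^*_t=\max_x L^x_t,\qquad \mathcal V_t=\{x:L^x_t=L^*_t\},\qquad V_t=\min\{|x|:x\in\mathcal V_t\},
$$
$$
N(r)=\nu([r,\infty)),\qquad \phi(r)=2\int_{1/r}^\infty\frac{d\lambda}{\psi(\lambda)},\qquad f_a(u)=\phi^{-1}\Big(\frac{u}{|\log u|^a}\Big).
$$
The function $\phi$ is continuous and strictly increasing, and $\phi(0+)=0$.

### Previous results

Bass and Griffin [4] proved that $V_t\to\infty$ for Brownian motion; see Bass [2] for the rate. Bass, Eisenbaum and Shi [3] treated symmetric stable processes. Marcus [12] treated regularly varying $\psi$ under a monotonicity condition. For the class considered here, the best result I know is the main theorem of Li, Xiao and Yang.

**Theorem A** ([11, Theorem 1.2]). *Let $\omega\in\{0,\infty\}$. Suppose that $X$ is recurrent, that $\nu(dx)=dx/\theta(x)$, and that*
$$
1<\underline\alpha:=\liminf_{x\to\omega}\frac{x/\theta(x)}{N(x)}\le\limsup_{x\to\omega}\frac{x/\theta(x)}{N(x)}=:\overline\alpha<2. \tag{C}
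$$
*If $a>2(\overline\alpha-1)/(2-\overline\alpha)$, then $V_t/f_a(L^0_t)\to\infty$ as $t\to\omega$, $\mathbb P$-almost surely.*

The cases $\omega=0$ and $\omega=\infty$ are parts (i) and (ii) in [11], where (C) is called (C1) and (C2).

The proofs in [3, 11, 12] pass to a Gaussian process through the generalized second Ray–Knight theorem. In [3, 12] the key Gaussian estimate comes from Slepian's lemma. The proof in [11] uses entropy bounds, Gaussian concentration, the Cameron–Martin formula and a theorem on the location of the maximum. I know of no other proof of Theorem A.

### What is new

Fix $\omega\in\{0,\infty\}$. Call $r>0$ *admissible* if it lies in a fixed, sufficiently small neighborhood of $\omega$. We may shrink this neighborhood finitely many times. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

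**Theorem 1.** *Let $1<p\le q<2$, and suppose that*
$$
c\,(s/r)^p\le \frac{N(r)}{N(s)}\le C\,(s/r)^q\qquad\text{for all admissible } r\le s. \tag{H}
$$
*If $a>(q-1)/(2-q)$, then*
$$
\lim_{t\to\omega}\frac{V_t}{f_a(L^0_t)}=\infty\qquad\mathbb P\text{-almost surely.}
$$

The ratio in (C) equals $-x(\log N)'(x)$ almost everywhere. Integrating, we see that (C) implies (H) for all $p\in(1,\underline\alpha)$ and $q\in(\overline\alpha,2)$. **So Theorem 1 gives both parts of Theorem A, in the larger range $a>(\overline\alpha-1)/(2-\overline\alpha)$.** It does not require $\nu$ to have a density, and for $\omega=0$ it does not require recurrence. I do not claim that the exponent is sharp. Like [11], and unlike [3, 12], the argument does not cover index $2$.

The main contribution is the proof, which treats both values of $\omega$ at once. Measure time by the clock $L^0$.

1. A loop can be re-rooted at any of its points. Hence the expected clock time during which all favorite points lie in $[-R,R]$ is at most of order $R$ (Lemma 2).
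2. If both the process and a favorite point lie in $[-r,r]$, then with probability bounded below, all favorite points lie in $[-Kr,Kr]$ for a clock time $\phi(r)$ (Lemma 4).

At unit scale, the situation in step 2 therefore has probability $O(r/\phi(r))$. This is at most a positive power of $r$, and the Borel–Cantelli lemma finishes the proof.

Re-rooting invariance is familiar from the theory of loop measures [8, 9, 10]; we prove the form we need. Molchan [13] used translation invariance to control the location of the maximum of a Gaussian process, and [11] follows him. Here that idea is applied directly to the local times.

## 2. Standard facts

We use the following basic properties of local times; see [5, Chapter V].

The profile $L_t=(L^x_t)_{x\in\mathbb R}$ is continuous with compact support, and $\int L^x_t\,dx=t$. While $X$ avoids an open set, the local times in that set do not change. Under $\mathbb P$ we have $L^0_t>0$ for all $t>0$. If $\phi(\infty)=\infty$, which is the recurrent case, then $L^0_t\to\infty$. Finally,
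$$
\mathbb E^xL^y_t=G_t(y-x),\qquad G_t(z)=\frac1\pi\int_0^\infty\cos(\lambda z)\,\frac{1-e^{-t\psi(\lambda)}}{\psi(\lambda)}\,d\lambda\le G_t(0). \tag{1}
$$

The process is at $y$ at the stopping time $\tau_v=\inf\{s:L^y_s>v\}$, whenever this time is finite. Substituting $s=\tau_v$ and using the strong Markov property gives, for measurable $H\ge0$,
$$
\mathbb E^x\int_0^\infty H(L_s,X_{s+\cdot})\,dL^y_s=\mathbb E^x\int_0^\infty \mathbb E^y[H(\ell,X)]\big|_{\ell=L_s}\,dL^y_s. \tag{2}
$$
Note that $s$ is itself a function of $L_s$. Applying (2) to $(L^y_t)^j=j\int_0^t(L^y_t-L^y_s)^{j-1}dL^y_s$ yields, by induction, Kac's bound
$$
\mathbb E^x(L^y_t)^j\le j!\,G_t(0)^j. \tag{3}
$$

Let $\rho>0$ and $T=\rho\phi(\rho)$. Splitting the integral in (1) at $1/\rho$ gives $G_T(0)\le\frac1\pi\big(T/\rho+\phi(\rho)/2\big)\le\phi(\rho)/2$. By (3), $\mathbb E\exp(L^0_T/\phi(\rho))\le2$. Thus, for all $m>0$,
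$$
\mathbb EL^0_T\le\phi(\rho)/2,\qquad \mathbb P\big(L^0_T>m\phi(\rho)\big)\le2e^{-m}. \tag{4}
$$

## 3. Re-rooting

**Lemma 2.** *For all $T,R,u>0$,*
$$
\mathbb E\int_0^T t\,\mathbf 1\{\mathcal V_t\subset[-R,R],\ L^0_t\le u\}\,dL^0_t\le 2Ru\,\mathbb EL^0_T .
$$

*Proof.* Define $\sigma$-finite measures on profiles by $\mu_{xy}(F)=\mathbb E^x\int_0^\infty F(L_t)\,dL^y_t$ for measurable $F\ge0$. Write $L^y_t=\int_0^t dL^y_s$ and cut the path at time $s$. The profiles of the two pieces add, so Tonelli's theorem and (2) give
$$
\mathbb E^x\int_0^\infty L^y_t\,F(L_t)\,dL^x_t=\iint F(\ell+\ell')\,\mu_{xy}(d\ell)\,\mu_{yx}(d\ell').
$$
The right side is symmetric in $x$ and $y$. Hence so is the left side.

Take $F(L_t)=\mathbf 1\{t\le T,\ \mathcal V_t\subset[-R,R],\ L^0_t\le u\}$. This is a function of the profile, because $t=\int L^z_t\,dz$. By the symmetry just proved, and then by translation invariance,
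$$
\begin{aligned}
\mathbb E\int_0^\infty L^x_t\,F(L_t)\,dL^0_t
&=\mathbb E^x\int_0^\infty L^0_t\,F(L_t)\,dL^x_t\\
&\le u\,\mathbb E^x\int_0^T\mathbf 1\{\mathcal V_t\subset[-R,R]\}\,dL^x_t\\
&=u\,\mathbb E\int_0^T\mathbf 1\{x+\mathcal V_t\subset[-R,R]\}\,dL^0_t .
\end{aligned}
$$
Now integrate over $x\in\mathbb R$. On the left, $\int L^x_t\,dx=t$. On the right, the set $\{x:x+\mathcal V_t\subset[-R,R]\}$ has length at most $2R$, because $\mathcal V_t$ is nonempty. ∎

## 4. Gaining local time in a small interval

Assume (H) from now on. The next lemma is routine calculus.

**Lemma 3.** *For admissible $r\le s$ and $0<\lambda\le1/r$,*
$$
Q(r):=\int_0^\infty\Big(1\wedge\frac{x^2}{r^2}\Big)\nu(dx)\le CN(r),\qquad c(\lambda r)^2N(r)\le\psi(\lambda)\le CN(r), \tag{5}
$$
$$
r\phi(r)N(r)\asymp1,\qquad c\,(s/r)^{p-1}\le\frac{\phi(s)}{\phi(r)}\le C\,(s/r)^{q-1}. \tag{6}
$$

*Proof.* In $Q(r)=2r^{-2}\int_0^rxN(x)\,dx$, insert $N(x)\le CN(r)(r/x)^q$ and use $q<2$. When $\omega=\infty$, the non-admissible $x$ contribute $O(r^{-2})$, which is $O(N(r))$ by (H). This bounds $Q(r)$, and also $\psi(\lambda)\le2Q(r)$.

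By (H) there is a constant $\delta\in(0,1)$ with $N(\delta r)\ge2N(r)$. Since $1-\cos v\ge v^2/3$ on $[0,1]$, the jumps of size in $[\delta r,r)$ give $\psi(\lambda)\ge(\delta\lambda r)^2N(r)/3$. This proves (5).

In particular $\psi(1/x)\asymp N(x)$ for admissible $x$. Write
$$
\phi(r)=2\int_0^r\frac{dx}{x^2\psi(1/x)} .
$$
The interval $[r/2,r]$ contributes at least $c/(rN(r))$. For the matching upper bound, insert $\psi(1/x)\ge cN(r)(r/x)^p$ and use $p>1$. When $\omega=\infty$, the non-admissible $x$ contribute a finite constant, which is $O(1/(rN(r)))$ by (H). This proves the first part of (6). The second part then follows from (H). ∎

**Lemma 4.** *There is a constant $K>1$ such that, for each admissible $r$, some $h\le Kr\phi(r)$ satisfies*
$$
\mathbb P^x\Big(L^y_h>\phi(r),\ \sup_{t\le h}|X_t|\le Kr\Big)\ge\frac1{64}\qquad\text{for all }x,y\in[-r,r].
$$

*Proof.* Let $h=kr\,\phi(kr)$. We choose a large $k$ first and a larger $K$ afterwards. The constants $c,C$ depend on neither.

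For $\lambda\le1/(kr)$, Lemma 3 gives $h\psi(\lambda)\le C$. So by (1) and (6),
$$
G_h(0)\ge \frac{ch}{kr}=c\,\phi(kr)\ge ck^{p-1}\phi(r).
$$
For $|z|\le2r$, formula (1) and Lemma 3 also give
$$
G_h(0)-G_h(z)\le\frac2\pi\int_0^\infty\frac{1\wedge(\lambda r)^2}{\psi(\lambda)}\,d\lambda\le\frac{C}{rN(r)}+\phi(r)\le C\phi(r).
$$
Fix $k$ so large that $G_h(z)\ge G_h(0)/2\ge2\phi(r)$ for $|z|\le 2r$. By the Paley–Zygmund inequality and (3),
$$
\mathbb P^x\big(L^y_h>\phi(r)\big)\ge\frac{G_h(y-x)^2}{4\cdot 2G_h(0)^2}\ge\frac1{32}.
$$

Next we use Pruitt's bound $\mathbb P(\sup_{t\le h}|X_t|>R)\le hQ(R)$; see [14]. It holds because a jump of size at least $R$ occurs by time $h$ with probability at most $hN(R)$, while the process without these jumps is a martingale of variance $h\int_{(0,R)}x^2\nu(dx)$ at time $h$, to which Kolmogorov's inequality applies. For $K>k+1$, Lemma 3 and (H) now give
$$
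\mathbb P^x\Big(\sup_{t\le h}|X_t|>Kr\Big)\le hQ\big((K-1)r\big)\le C\,\frac{N((K-1)r)}{N(kr)}\le C\Big(\frac{k}{K-1}\Big)^p .
$$
For large $K$ this is at most $1/64$, and also $h\le Ck^q\,r\phi(r)\le Kr\phi(r)$. ∎

## 5. Proof of Theorem 1

Let $B(T,r)$ be the event that some $s\in[T/4,T/2]$ satisfies
$$
|X_s|\le r\qquad\text{and}\qquad \max_{|y|\le r}L^y_s\ge L^*_s-\tfrac12\phi(r). \tag{7}
$$

**Proposition 5.** *Let $r$ be admissible, and let $T=\rho\phi(\rho)\ge4Kr\phi(r)$. Then for all $m>0$,*
$$
\mathbb P\big(B(T,r)\big)\le C\Big(e^{-m}+m\,\frac{r\,\phi(\rho)}{\rho\,\phi(r)}\Big).
$$

*Proof.* Let $S$ be the first time $s\ge T/4$ at which (7) holds. It is a stopping time. By right-continuity, (7) holds at $S$ when $S<\infty$, so $B(T,r)=\{S\le T/2\}$. On this event let $Y$ be the leftmost maximizer of $L_S$ in $[-r,r]$, and put
$$
S_1=\inf\{t\ge S:L^Y_t-L^Y_S>\phi(r)\},\qquad S_2=\inf\{t\ge S_1:L^0_t-L^0_{S_1}>\phi(r)\}.
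$$
With $h$ as in Lemma 4, let $A$ be the event that
$$
S\le T/2,\qquad S_1-S\le h,\qquad S_2-S_1\le h,\qquad |X_t|\le Kr\ \text{ for } t\in[S,S_2].
$$
Apply the strong Markov property and Lemma 4 twice: at $S$ with $(x,y)=(X_S,Y)$, and at $S_1$ with $(x,y)=(Y,0)$. This gives $\mathbb P(A)\ge64^{-2}\,\mathbb P(B(T,r))$.

On $A$ we have $[S_1,S_2]\subset[T/4,T]$. Moreover, for $t\in[S_1,S_2]$ and $|z|>Kr$,
$$
L^z_t=L^z_S\le L^*_S<L^Y_S+\phi(r)\le L^Y_t .
$$
So $\mathcal V_t\subset[-Kr,Kr]$ throughout $[S_1,S_2]$, and $L^0$ grows by $\phi(r)$ during this interval.

Take $R=Kr$ and $u=m\phi(\rho)$ in Lemma 2. On $A\cap\{L^0_T\le u\}$, the integral in that lemma is at least $T\phi(r)/4$. By Markov's inequality and (4),
$$
\mathbb P(A)\le\mathbb P(L^0_T>u)+\frac{2Kr\,u\,\mathbb EL^0_T}{T\phi(r)/4}\le2e^{-m}+4Km\,\frac{r\,\phi(\rho)}{\rho\,\phi(r)} .\qquad∎
$$

*Proof of Theorem 1.* Fix $b$ with $(q-1)/(2-q)<b<a$. Let $T_n=2^{-n}$ if $\omega=0$, and $T_n=2^n$ if $\omega=\infty$. For large $n$, define $\rho_n$, $r_n$ and $u_n$ by
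$$
\rho_n\phi(\rho_n)=T_n,\qquad \phi(r_n)=n^{-b}\phi(\rho_n),\qquad u_n=2\phi(\rho_n)\log n .
$$
By (6), $|\log\phi(\rho_n)|\asymp|\log\rho_n|\asymp n$. Hence $\rho_n$, $r_n$ and $u_n$ tend to $\omega$, and $|\log u_n|\asymp n$. It follows that
$$
\phi(f_a(u_n))\asymp n^{-a}\phi(\rho_n)\log n=o(\phi(r_n)).
$$
The upper bound in (6) therefore gives
$$
f_a(u_n)=o(r_n)\qquad\text{and}\qquad r_n/\rho_n\le Cn^{-b/(q-1)}. \tag{8}
$$

Since $T_n\ge n^b\,r_n\phi(r_n)$, Proposition 5 applies for large $n$. With $m=2\log n$ it yields
$$
\mathbb P\big(B(T_n,r_n)\big)\le C\big(n^{-2}+n^{-b(2-q)/(q-1)}\log n\big),
$$
which is summable by the choice of $b$. Also $\mathbb P(L^0_{T_n}>u_n)\le2n^{-2}$ by (4). By the Borel–Cantelli lemma, almost surely
$$
B(T_n,r_n)\text{ fails and }L^0_{T_n}\le u_n\quad\text{for all large }n. \tag{9}
$$
Also, almost surely $0<L^0_t\to\omega$ as $t\to\omega$. For $\omega=\infty$ this uses $\phi(\infty)=\infty$, which follows from (6).

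Fix a path with these properties. Suppose that, for some $M<\infty$, there is a sequence of times $t\to\omega$ with
$$
V_t<R:=Mf_a(L^0_t).
$$
For each such $t$, choose $y\in\mathcal V_t$ with $|y|<R$, and let
$$
\sigma=\sup\{s\le t:|X_s|<R\}>0 .
$$
The local times in $(-R,R)$ do not change during $[\sigma,t]$. Hence $y\in\mathcal V_\sigma$ and $L^0_\sigma=L^0_t$. In particular $\sigma\to\omega$ along the sequence, so $\sigma\in(T_n/4,T_n/2]$ with $n\to\infty$.

Since $f_a$ is increasing near $\omega$, (8) and (9) show that eventually
$$
R=Mf_a(L^0_\sigma)\le Mf_a(u_n)\le r_n .
$$
For every $\varepsilon>0$ there is a time $s\in(\sigma-\varepsilon,\sigma]$ with $|X_s|<R\le r_n$. If $\varepsilon$ is small, then $s\ge T_n/4$ and, by continuity,
$$
L^*_s-L^y_s\le L^y_\sigma-L^y_s\le\tfrac12\phi(r_n).
$$
So $B(T_n,r_n)$ occurs for infinitely many $n$, contradicting (9). ∎

## 6. A by-product: points are polar

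The second main result of [11], Theorem 1.4, is deduced there from a criterion of Eisenbaum and Khoshnevisan [7]; see also [6] for the stable case. It follows directly from Proposition 5.

**Corollary 6.** *If (H) holds with $\omega=0$, then $\mathbb P^x(x\in\mathcal V_t\text{ for some }t>0)=0$ for every $x$.*

*Proof.* By translation we may take $x=0$. By (6), $r/\phi(r)\le Cr^{2-q}\to0$ as $r\to0$. Fix $T$ in Proposition 5, let $r\to0$, and then let $m\to\infty$. This shows that $\bigcap_{k\ge1}B(T,1/k)$ is a null event for each $T>0$.

Suppose that $0\in\mathcal V_t$ for some $t>0$, and let $\sigma>0$ be the first time at which $L^0$ reaches $L^0_t$. Then $0\in\mathcal V_\sigma$. Since $L^0$ is not constant on any interval $(\sigma-\varepsilon,\sigma)$, the process visits every neighborhood of $0$ during every such interval. Choose $j\in\mathbb Z$ with $\sigma\in(2^j/4,2^j/2]$. As at the end of the last proof, $B(2^j,r)$ occurs for every $r>0$. So the path lies in a countable union of null events. ∎
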